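# A short proof of the duplicity and oddity theorems for free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Duplicity Theorem of Hebisch, Kuhn and Steger. The same argument proves their Oddity Theorem. We extract the diagonal part of a group intertwiner and show that the remainder vanishes, using a Hilbert–Schmidt identity that comes from applying Pythagoras' theorem twice. A supplement recovers the accompanying Schur orthogonality relations.

## 1. Introduction

Let $\Gamma$ be a finitely generated non-abelian free group, and let $A$ consist of the free generators and their inverses. Let $\Omega=\partial\Gamma$ be the space of infinite reduced words.

A **module** is a representation space of the crossed product $\Gamma\ltimes C(\Omega)$. Explicitly, it is a Hilbert space with a unitary action of $\Gamma$ and a unital $*$-representation $P$ of $C(\Omega)$ such that
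$$xP(f)x^{-1}=P\bigl(f(x^{-1}\,\cdot\,)\bigr)\qquad(x\in\Gamma).$$
We use the same symbols $x$ and $P(f)$ on every module. For $x\ne e$, let $\Omega_x$ be the set of infinite words beginning with $x$, and put $P_x=P(\mathbf 1_{\Omega_x})$. We write $R^\perp=1-R$ for an orthogonal projection $R$, and $\|\cdot\|_2$ for the Hilbert–Schmidt norm, which may be infinite.

A **$\Gamma$-map** is a bounded operator intertwining the actions of $\Gamma$. A **module map** is a $\Gamma$-map that also intertwines the actions of $C(\Omega)$. A subspace $M$ of a module is **cyclic** if $P(C(\Omega))M$ has dense span.

A **boundary realization** of a unitary representation $(\pi,H)$ of $\Gamma$ is an isometric $\Gamma$-map from $H$ into a module, with cyclic range. It is **perfect** if it is onto. Two realizations $\iota,\iota'$ are **equivalent** if $\iota'=U\iota$ for a unitary module map $U$.

**Theorem A (Duplicity [HKS]).** *Let $\iota_\pm:H\to H_\pm$ be perfect boundary realizations of $\pi$, where $H_+$ and $H_-$ are inequivalent irreducible modules. Assume that*
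$$\|(\iota_+^*P_a\iota_+)(\iota_-^*P_b\iota_-)\|_2<\infty\qquad(a,b\in A,\ a\ne b).$$
*Then:*

1. *$\pi$ is irreducible.*
2. *Up to equivalence, $\iota_+$ and $\iota_-$ are its only perfect boundary realizations.*
3. *Every imperfect boundary realization is equivalent to $\sqrt{t_+}\,\iota_+\oplus\sqrt{t_-}\,\iota_-$ for some $t_\pm>0$ with $t_++t_-=1$.*

**Theorem B (Oddity [HKS]).** *Let $\iota:H\to K$ be an imperfect boundary realization of $\pi$ in an irreducible module $K$, and let $Q=\iota\iota^*$. Assume that $\|Q^\perp P_aQ\|_2<\infty$ for all $a\in A$. Then $\iota$ is the only boundary realization of $\pi$ up to equivalence. Moreover, $\pi$ and the representation of $\Gamma$ on $Q^\perp K$ are irreducible and inequivalent.*

### Previous work

Both theorems are due to Hebisch, Kuhn and Steger [HKS]. They establish cases of a conjecture of Kuhn and Steger [KS]. The finiteness hypothesis, called the finite trace condition, already appears in work of Pensavalle and Steger [PS]. Kuhn, Saliani and Steger [KSS] use the two theorems to settle the conjecture for multiplicative representations.

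The only proof I know is that of [HKS], in Sections 4–8 of the arXiv version. It uses Stinespring dilation to identify boundary intertwiners with covariant positive maps, and identifies these with fixed points of a transfer operator. It then develops a trace pairing, Abel limits of the iterates of the transfer operator, and a theory of "good vectors". It ends with two parallel maximality arguments, one for each theorem.

### What is new

We deduce both theorems, with unchanged hypotheses and conclusions, from one extension property (Proposition 3): *every $\Gamma$-map out of $H$ into a module is the restriction of a module map*. The extension is given by an explicit formula.

The proof occupies Sections 2–4. It uses no dilations, positive maps, good vectors or maximality arguments. Beyond elementary Hilbert space theory, it needs only two standard facts:

- **Schur's lemma.** A module map from an irreducible module to itself is scalar. A module map between inequivalent irreducible modules is zero.
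- **Banach limits.** There is a positive, unital, shift-invariant linear functional $\operatorname{LIM}$ on $\ell^\infty(\mathbb N)$.

Taking limits of block diagonals is the classical diagonal process of von Neumann and of Kadison and Singer [KaS]. The substitution $x\mapsto x^{-1}$ and the semicontinuity step in Lemma 2 are adapted from the symmetry of the transfer operator and the use of Fatou's lemma in [HKS]. The new point is to apply them to an intertwiner minus its block diagonal. No result of [HKS] is assumed.

## 2. Two lemmas

Write $x_1$ for the first letter of $x\ne e$. For each $n\geq1$, the projections $P_x$ with $|x|=n$ are mutually orthogonal and sum to $1$. Those with $x_1=a$ sum to $P_a$. The set $x\Omega_{x^{-1}}$ consists of the words that do not begin with $x_1$, so
$$xP_{x^{-1}}x^{-1}=P_{x_1}^\perp. \tag{1}$$
Also, $P_{xa}=xP_ax^{-1}$ whenever $|xa|=|x|+1$. Thus every $P_x$ is a $\Gamma$-conjugate of some $P_a$. The functions $\mathbf 1_{\Omega_x}$ span a dense subspace of $C(\Omega)$.

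For a $\Gamma$-map $T$ between modules, put
$$J_n(T)=\sum_{|x|=n}P_xTP_x .$$
This operator is block diagonal, so $\|J_n(T)\|\le\|T\|$. Fix a Banach limit and define the **diagonal part** $J(T)$ by
$$\langle J(T)u,v\rangle=\operatorname{LIM}_n\,\langle J_n(T)u,v\rangle .$$
Clearly $J$ is linear, $J(1)=1$, and $J(ST)=SJ(T)$ for every module map $S$.

**Lemma 1.** *$J(T)$ is a module map.*

*Proof.* We have $P_yJ_n(T)=J_n(T)P_y$ for $n\ge|y|$. Hence $J(T)$ intertwines the actions of $C(\Omega)$.

Let $a\in A$ and $n\ge2$. Translation by $a$ carries the sets $\Omega_x$ with $|x|=n$ to the sets $\Omega_y$ with either $|y|=n+1$ and $y_1=a$, or $|y|=n-1$ and $y_1\ne a$. Therefore
$$aJ_n(T)a^{-1}=P_aJ_{n+1}(T)+P_a^\perp J_{n-1}(T).$$
Shift invariance of $\operatorname{LIM}$ gives $aJ(T)a^{-1}=J(T)$. ∎

Define the **energy** of a bounded operator $Y$ between modules by
$$\mathcal E(Y)=\sum_{a\ne b}\|P_aYP_b\|_2^2=\sum_a\|P_aYP_a^\perp\|_2^2=\sum_a\|P_a^\perp YP_a\|_2^2\ \in[0,\infty],$$
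where $a,b$ range over $A$. Note that $\mathcal E(Y^*)=\mathcal E(Y)$, and that adding a module map to $Y$ does not change its energy.

**Lemma 2.** *Let $X:K_1\to K_2$ and $T:K_2\to K_3$ be $\Gamma$-maps between modules. If $J(T)=0$, then*
$$\mathcal E(TX)\ \le\ \sum_a\|P_a^\perp TP_aX\|_2^2. \tag{2}$$
*In particular, if $J(T)=0$ and $T$ has finite energy, then $TX$ has finite energy.*

*Proof.* Put $Y_n=(T-J_n(T))X$. Then
$$P_aY_n=\sum_{|x|=n,\ x_1=a}P_xTP_x^\perp X,$$
and the summands have orthogonal ranges. Hence
$$
\begin{aligned}
\mathcal E(Y_n)&=\sum_{|x|=n}\|P_x\,T\,P_x^\perp\,X\,P_{x_1}^\perp\|_2^2\\
&=\sum_{|y|=n}\|P_{y_1}^\perp\,T\,P_{y_1}\,X\,P_y\|_2^2\\
&=\sum_a\|P_a^\perp\,T\,P_a\,X\,P_a\|_2^2 .
\end{aligned}
$$
The first and third equalities are Pythagoras' theorem. For the second, conjugate the term indexed by $x$ by $y=x^{-1}$. By (1), $yP_xy^{-1}=P_{y_1}^\perp$ and $yP_{x_1}^\perp y^{-1}=P_y$.

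So $\mathcal E(Y_n)$ is at most the right side of (2), for every $n$.

Choose orthonormal bases of $K_1$ and $K_3$ adapted to the projections $P_a$. The energy of an operator is then the sum of the squared moduli of a fixed set of its matrix entries. Since $J(T)=0$, each entry of $TX$ is the Banach limit of the corresponding entries of $Y_n$. By Cauchy–Schwarz, $|\operatorname{LIM}c_n|^2\le\operatorname{LIM}|c_n|^2$. So every finite partial sum of $\mathcal E(TX)$ is at most $\sup_n\mathcal E(Y_n)$. ∎

## 3. The extension property

**Proposition 3.** *Let $K\neq0$ be a module and $Q$ an orthogonal projection on $K$ commuting with $\Gamma$. Assume that:*

- *$QK$ and $Q^\perp K$ are both cyclic;*
- *$\mathcal E(Q)<\infty$;*
- *$J(Q)$ is a scalar $t$.*

*Then $t\ne0$, and every $\Gamma$-map $V$ from $QK$ to a module $L$ is the restriction of the module map*
$$S=t^{-1}J(VQ):K\to L.$$

*Proof.* **Step 1.** *If a $\Gamma$-map $T$ from $K$ to a module satisfies $T=TQ$, $J(T)=0$ and $\mathcal E(T)<\infty$, then $T=0$.*

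Lemma 2 with $X=Q$ gives
$$\sum_a\|P_a^\perp TP_a\|_2^2=\mathcal E(TQ)\le\sum_a\|P_a^\perp TP_aQ\|_2^2 .$$
The left side is finite, and $\|Y\|_2^2=\|YQ\|_2^2+\|YQ^\perp\|_2^2$ for every $Y$. Hence
$$P_a^\perp TP_aQ^\perp=0\qquad(a\in A).$$
Take this equation for $a^{-1}$ and conjugate it by $a$. By (1), we get $P_aTP_a^\perp Q^\perp=0$. Subtracting the two equations gives $(TP_a-P_aT)Q^\perp=0$.

Since $TQ^\perp=0$, it follows that $TP_aQ^\perp=0$. Conjugating by elements of $\Gamma$ gives $TP_xQ^\perp=0$ for all $x\ne e$. As $Q^\perp K$ is cyclic, $T=0$.

**Step 2.** *We have $t\ne0,1$, and every $\Gamma$-map $T:K\to L$ has finite energy.*

If $t=0$, Step 1 gives $Q=0$, which contradicts the cyclicity of $QK$. The hypotheses are symmetric in $Q$ and $Q^\perp$, so also $t\neq1$.

Thus $Q-t$ is invertible. It has diagonal part zero and finite energy. Apply Lemma 2 to the factorization
$$T^*=(Q-t)\cdot(Q-t)^{-1}T^*$$
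to get $\mathcal E(T)=\mathcal E(T^*)<\infty$.

**Step 3.** By Lemma 1, $S$ is a module map. The $\Gamma$-map $T=VQ-SQ$ satisfies $T=TQ$ and $J(T)=J(VQ)-tS=0$. It has finite energy by Step 2, so it vanishes by Step 1. ∎

## 4. Duplicity and oddity

If $M$ is a $\Gamma$-invariant subspace of a module, then the closed span of $P(C(\Omega))M$ is a submodule. So $M$ is cyclic as soon as no nonzero module endomorphism vanishes on it. In an irreducible module, every nonzero $\Gamma$-invariant subspace is cyclic.

### Proof of Theorem A

Let $W=\iota_+\iota_-^*:H_-\to H_+$. This is a unitary $\Gamma$-map, and the finiteness hypothesis says exactly that $\mathcal E(W)<\infty$. Put
$$K=H_+\oplus H_-,\qquad \iota=\tfrac1{\sqrt2}(\iota_+\oplus\iota_-),\qquad Q=\iota\iota^*=\frac12\begin{pmatrix}1&W\\W^*&1\end{pmatrix}.$$

We check the hypotheses of Proposition 3. First, $\mathcal E(Q)=\frac12\mathcal E(W)<\infty$. Next, Lemma 1 and Schur's lemma give $J(W)=0$ and $J(W^*)=0$, so $J(Q)=\frac12$. Finally, a module endomorphism of $K$ is a diagonal matrix. If it vanishes on $QK=\{(Wu,u)\}$ or on $Q^\perp K=\{(-Wu,u)\}$, it is zero. So both subspaces are cyclic.

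By Proposition 3, every $\Gamma$-map $V$ from $H$ to a module $L$ has the form
$$V=S_+\iota_++S_-\iota_-,\qquad S_\pm:H_\pm\to L\ \text{ module maps}. \tag{3}$$

Let $T$ commute with $\pi(\Gamma)$, and apply (3) to $V=\iota_+T$. By Schur's lemma, $S_+$ is scalar and $S_-=0$. Hence $T$ is scalar, and $\pi$ is irreducible.

Now let $V:H\to L$ be a boundary realization, written as in (3). By Schur's lemma, $S_+^*S_-=0$ and $S_\pm^*S_\pm=t_\pm$ for scalars $t_\pm\ge0$. Since $V$ is isometric, $t_++t_-=1$. Let $I$ be the set of signs $s$ with $t_s>0$, and define
$$U:\bigoplus_{s\in I}H_s\to L,\qquad U\bigl((u_s)_s\bigr)=\sum_{s\in I}t_s^{-1/2}S_su_s .$$
This is an isometric module map, and $V=U\circ\bigoplus_{s\in I}\sqrt{t_s}\,\iota_s$. Its range is a closed submodule containing the cyclic subspace $VH$, so $U$ is unitary.

If $I$ has one element, then $V$ is equivalent to $\iota_+$ or $\iota_-$, and is perfect. Otherwise $V$ is equivalent to $\sqrt{t_+}\,\iota_+\oplus\sqrt{t_-}\,\iota_-$ with $t_\pm>0$. This realization is imperfect, because its range meets $H_+\oplus0$ only in $0$. ∎

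**Remark.** The proof of (3) used only that there are no nonzero module maps between $H_+$ and $H_-$. So (3) holds for any two disjoint perfect realizations satisfying the finiteness hypothesis, irreducible or not.

### Proof of Theorem B

The commutator $[P_a,Q]=Q^\perp P_aQ-QP_aQ^\perp$ is Hilbert–Schmidt, and $P_aQP_b=[P_a,Q]P_b$ for $a\ne b$. Hence $\mathcal E(Q)<\infty$. Since $K$ is irreducible, $J(Q)$ is scalar and the nonzero subspaces $QK$ and $Q^\perp K$ are cyclic. So Proposition 3 applies to both $Q$ and $Q^\perp$.

By that proposition and Schur's lemma, every $\Gamma$-map $QK\to K$ is a scalar multiple of the inclusion. The same holds for $Q^\perp K$. Thus the representations of $\Gamma$ on $QK$ and $Q^\perp K$ are irreducible and inequivalent.

Any boundary realization $V:H\to L$ equals $S\iota$ for a module map $S:K\to L$. The operator $S^*S$ is scalar, and it equals $1$ because $V$ is isometric. The range of $S$ is a closed submodule containing $VH$, so $S$ is unitary. ∎

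## 5. Supplement: Schur orthogonality

The proofs of Theorems A and B are complete. Under the same hypotheses, [HKS] also obtains orthogonality relations, and we now derive these from Proposition 3. The good vectors and the dominated convergence step below are ideas from [KS] and [HKS].

Keep $K,\iota,Q,W$ as in Section 4, and identify $H$ with $QK$ through $\iota$. Inner products are linear in the first variable. Let $\overline\Gamma=\Gamma\sqcup\Omega$ be the usual compactification. For $f\in C(\overline\Gamma)$, write
$$P(f)=P(f|_\Omega),\qquad \mu(f)=\iota^*P(f)\iota,\qquad\mu_\pm(f)=\iota_\pm^*P(f)\iota_\pm .$$
A $\Gamma$-map of energy zero intertwines every $P_a$, and so is a module map. Hence $\mathcal E(W)>0$ in Theorem A, and $\mathcal E(Q)>0$ in Theorem B.

Call $v\in H$ **good** if there are $C>0$ and $N\geq 1$ such that
$$\sum_{|x|=n,\ x_1=a}|\langle w,xv\rangle|^2\le C\|P_aw\|^2\qquad(w\in H,\ a\in A,\ n\ge N). \tag{4}$$

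**Theorem C ([HKS]).** *In the setting of Theorem A or B, the good vectors form a dense subspace of $H$. Let $v_1,v_2\in H$, let $v_3,v_4$ be good, and let $f,g\in C(\overline\Gamma)$. Then*
$$\lim_{\epsilon\to0+}\epsilon\sum_{x\in\Gamma}e^{-\epsilon|x|}f(x)\,g(x^{-1})\,\langle v_1,xv_3\rangle\overline{\langle v_2,xv_4\rangle}$$
*exists. In the setting of Theorem A it equals*
$$\frac{\langle\mu_+(f)v_1,v_2\rangle\langle\mu_-(g)v_4,v_3\rangle+\langle\mu_-(f)v_1,v_2\rangle\langle\mu_+(g)v_4,v_3\rangle}{\mathcal E(W)} .$$
*In the setting of Theorem B it equals $\langle\mu(f)v_1,v_2\rangle\langle\mu(g)v_4,v_3\rangle/\mathcal E(Q)$.*

*Proof.* **Density.** The good vectors clearly form a subspace. Since $Q^\perp K$ is cyclic, it suffices to show that $v=QP_zu$ is good for $u\in Q^\perp K$ and $z\ne e$.

For $|x|>|z|$, let $x'$ be $x$ with its last $|z|$ letters deleted. If $x$ does not end in $z^{-1}$, then $x\Omega_z\subset\Omega_{x'}$. If it does, then $x(\Omega\setminus\Omega_z)\subset\Omega_{x'}$. For $w\in H$ we have $w\perp xu$, so
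$$\langle w,xv\rangle=\langle w,xP_zu\rangle=-\langle w,xP_z^\perp u\rangle .$$
In both cases, $|\langle w,xv\rangle|\le\|u\|\,\|P_{x'}w\|$. Each $x'$ arises from at most $|A|^{|z|}$ words $x$, so (4) holds.

**The form of the limit.** By linearity and polarization, we may assume that $g\ge0$, $v_1=v_2=w$ and $v_3=v_4=v$. It suffices to compute the limit along an arbitrary ultrafilter $\mathcal U$ on $(0,1]$ converging to $0$.

Consider the functions $\phi:\Gamma\to\mathbb C$ with $\sup_n\sum_{|x|=n}|\phi(x)|^2<\infty$. Let $L$ be their Hausdorff completion for the Hilbert seminorm
$$\|\phi\|^2=\lim_{\mathcal U}\ \epsilon\sum_xe^{-\epsilon|x|}|\phi(x)|^2 .$$
Left translations are unitary on $L$, because $\bigl||yx|-|x|\bigr|\le|y|$. Multiplication by a function vanishing at infinity is zero on $L$. So multiplication by $C(\overline\Gamma)$ factors through $C(\Omega)$, and $L$ is a module.

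Let $M$ be multiplication by $x\mapsto g(x^{-1})$. It is a positive operator. It is also a module map, since $g(x^{-1}y)-g(x^{-1})\to0$ as $|x|\to\infty$ for each fixed $y$.

By (4), $w\mapsto(\langle w,xv\rangle)_x$ is a $\Gamma$-map $H\to L$. Proposition 3 extends it to a module map $S:K\to L$. Then $B=S^*MS\geq 0$ is a module endomorphism of $K$, and for all $w\in H$ and $f\in C(\overline\Gamma)$,
$$\lim_{\mathcal U}\ \epsilon\sum_{|x|\ge N}e^{-\epsilon|x|}f(x)g(x^{-1})|\langle w,xv\rangle|^2=\langle P(f)Bw,w\rangle. \tag{5}$$
The finitely many omitted terms do not affect the limit.

**Computing $B$.** Let $\Pi$ be the orthogonal projection onto a closed submodule of $K$, and let $(e_k)$ be an orthonormal basis of $K$. In (5), take $f$ to be the indicator of the finite and infinite words beginning with $a$, and take $w=w_{a,k}=Q\Pi P_a^\perp e_k$. Sum over $a$ and $k$. The right sides sum to $\mathcal E(B^{1/2}Q\Pi)$.

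On the left, (4) bounds the $(a,k)$ term by a constant times $\|P_aw_{a,k}\|^2$, uniformly in $\epsilon$. Moreover,
$$\sum_{a,k}\|P_aw_{a,k}\|^2=\mathcal E(Q\Pi)\le\mathcal E(Q)<\infty .$$
So the series converges uniformly in $\epsilon$, and we may sum under the limit. For $a=x_1$, Parseval's identity and (1) give
$$\sum_k|\langle w_{a,k},xv\rangle|^2=\|P_{x_1}^\perp x\Pi v\|^2=\|P_{x^{-1}}\Pi v\|^2 .$$
By uniform continuity of $g$, the sums $\sum_{|y|=n}g(y)\|P_y\Pi v\|^2$ converge to $\langle P(g)\Pi v,\Pi v\rangle$. Their Abel means have the same limit. Therefore
$$\mathcal E(B^{1/2}Q\Pi)=\langle P(g)\Pi v,\Pi v\rangle. \tag{6}$$

In the setting of Theorem B, $B$ is scalar. Taking $\Pi=1$ in (6) gives $B=\langle\mu(g)v,v\rangle/\mathcal E(Q)$, and (5) becomes the stated formula.

In the setting of Theorem A, $B=b_+\oplus b_-$ for scalars $b_\pm\geq0$. Taking $\Pi$ to be the projection onto $H_\mp$ in (6) gives
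$$\tfrac14\,b_\pm\,\mathcal E(W)=\tfrac12\langle\mu_\mp(g)v,v\rangle .$$
The right side of (5) is $\frac12b_+\langle\mu_+(f)w,w\rangle+\frac12b_-\langle\mu_-(f)w,w\rangle$, which is again the stated formula. ∎
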